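# A short proof of the Doran–Morgan theorems on the integral homology of Calabi–Yau threefolds in toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho:\tilde Y\to Y$ be a toric crepant resolution of a Calabi–Yau complete intersection threefold. Doran and Morgan determined the kernel and image of $\rho_*$ on $H_3(\,\cdot\,;\mathbb Z)$, and generators of $H^2(\tilde Y;\mathbb Z)$. We give a much shorter proof. It rests on two facts: the vertices of an empty lattice triangle at height one form a lattice basis, and the Cartan matrix of type $A$ has nonzero determinant.

## 1. Statements

Coefficients are integers unless shown. Let $N$ be a lattice of rank $n\ge4$ with dual $M$. Let $\Delta\subset N_{\mathbb R}$ be a reflexive polytope with vertex set $V$, and let $X$ be the toric variety of the fan over its faces. Write $T$ for the open orbit and $O_\theta$ for the orbit of a face $\theta$. Let $\ell^*(\theta)$ be the number of lattice points in the relative interior of $\theta$. The letters $e$ and $f$ always denote edges and two-faces of $\Delta$.

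Let $-K_X=D_1+\dots+D_{n-3}$ be a nef partition into ample Cartier divisors; for $n=4$ this just means $D_1=-K_X$. Let $Y\subset X$ be the threefold cut out by general sections of the $\mathcal O(D_i)$. Put
$$Y_0=Y\cap T,\qquad Z_e=Y\cap O_e,\qquad C_e=\overline{Z_e},\qquad P=\bigcup_f\,(Y\cap O_f),\qquad Y_2=Y\setminus P .$$

Fix a triangulation $\mathcal T$ subdividing $\partial\Delta$, with vertex set $N\cap\partial\Delta$. It need not be projective. It defines a proper birational toric morphism $\rho:\tilde X\to X$. For any $W\subset Y$ we write $\tilde W=\rho^{-1}(W)$.

The fibre of $\rho$ over a point of $Z_e$ is a chain of rational curves $F_a$, one for each lattice point $a$ interior to $e$. Their classes span the root lattice $A_e$ of type $A_{\ell^*(e)}$. We give $A_e$ its geometric, negative definite, intersection form.

**Theorem 1** ([DM, Theorem 1.4]).

1. *The image of $\rho_*:H_3(\tilde Y)\to H_3(Y)$ equals the image of $H_3(Y_2)\to H_3(Y)$.*
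2. *There is an isomorphism*
$$\bigoplus_e H_1(C_e)\otimes A_e\ \xrightarrow{\ \sim\ }\ \ker\big(\rho_*:H_3(\tilde Y)\to H_3(Y)\big)$$
*sending $[\alpha]\otimes F_a$ to $[\alpha\times F_a]$ for every 1-cycle $\alpha$ in $Z_e$. It identifies the intersection form on the kernel with the orthogonal sum of the tensor product forms.*

**Theorem 2** ([DM, Theorem 1.2]). *Let $d_f=\#(Y\cap O_f)$.*

1. *The rank of $H^2(\tilde Y)$ is $\#V+\sum_e\ell^*(e)+\sum_f\ell^*(f)\,d_f-n$. For $n=4$ one has $d_f=\ell^*(f^\vee)+1$, where $f^\vee$ is the dual edge of the polar polytope.*
2. *The group $H^2(\tilde Y)$ is generated over $\mathbb Z$ by the irreducible components of the intersections of $\tilde Y$ with the toric divisors of $\tilde X$. Its Hodge structure has type $(1,1)$.*
3. *The mixed Hodge structure on $H^2(Y)$ is pure of weight 2 and type $(1,1)$.*

### Previous work

The Hodge numbers of $\tilde Y$ are due to Batyrev [Bat] and Batyrev–Borisov [BB]. For hypersurfaces, Mavlyutov [Mav] described the middle cohomology and its cup product over $\mathbb C$, and Batyrev–Kreuzer [BK] computed the torsion in the cohomology. With rational coefficients, de Cataldo–Migliorini [dCM] analysed resolutions of threefolds through intersection forms. The rational odd cohomology of fibres of toric resolutions vanishes by [dCMM, Theorem 4.1].

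These results do not give Theorem 1 over $\mathbb Z$. The only proof of it that I know is in [DM, §3]. That proof cuts $Y$ and $\tilde Y$ along regular neighbourhoods of the strata, with horizontal and vertical boundaries. It uses the homology of lens space bundles to compare the two spaces three times: away from $P$, on the links of the points of $P$, and relative to those links. It computes the homology of the fibres over $P$ by proving that triangulated polygons are shellable. Separate diagram chases then treat $H_1$, $H_2$ and $H_3$.

### What is new

The theorems are Doran and Morgan's. The new contribution is the proof.

* **The neighbourhoods, links and three comparisons disappear.** We intersect cycles with the exceptional divisors over the curves $C_e$. This multiplies their coefficients by a Cartan matrix. The matrix is not invertible over $\mathbb Z$, but we only need it to be injective on free abelian groups, so no integral information is lost.
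* **Shelling disappears.** A third homology class of a fibre is a family of linear forms. These forms are forced to vanish one triangle at a time, along any path through the polygon.
* **Theorem 1 does not need ampleness.** The same proof works for every nef partition (§6).

From [DM] I keep the stratification, the passage through $H_3(\tilde Y_2)$, and the idea of locating the kernel among relative 1-cycles on the $C_e$. The proof of Theorem 2(1) and (2) is a condensed form of the Lefschetz argument in [DM] and [BK]. No result of [DM] is assumed. The K-theory of general 6-manifolds in [DM, §4] is independent of these theorems and is not treated here.

## 2. Standard preliminaries

### The toric picture

We use basic toric geometry as in [Ful]. Each $|D_i|$ is base point free. By Bertini's theorem, the equations of $Y$ cut every orbit transversally. Thus $Y\cap O_\theta$ is smooth of dimension $2-\dim\theta$, and is empty if $\dim\theta>2$.

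Let $\dim\theta\le2$ and $N_\theta=N\cap\mathbb R\theta$. Let $X_\theta$ be the affine toric variety of the cone over $\theta$ in $N_\theta$, and let $\tilde X_\theta\to X_\theta$ be given by $\mathcal T|_\theta$. By reflexivity, $\theta$ lies at lattice height one. Lattice segments and triangles containing no lattice points besides their vertices are unimodular. Hence **the vertices of each maximal simplex of $\mathcal T|_\theta$ form a basis of $N_\theta$**, and $\tilde X_\theta$ is smooth.

Let $S_\theta\subset\tilde X_\theta$ be the fibre over the fixed point of $X_\theta$. It is the union of the orbits of those simplices of $\mathcal T|_\theta$ that are not contained in $\partial\theta$. For an edge, $S_e$ is the usual chain of $(-2)$-curves $F_a$ in the surface $\tilde X_e$, or a point if $\ell^*(e)=0$. Thus $H_2(S_e)=A_e$.

Over the affine chart of $\theta$, the map $\rho$ is the product map $O_\theta\times\tilde X_\theta\to O_\theta\times X_\theta$. Near a point of $Y\cap O_\theta$, transversality and the implicit function theorem let us solve the equations of $Y$ for $n-3$ coordinates of $O_\theta$. So, over a neighbourhood of that point,
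$$\tilde Y\to Y\quad\text{is modelled on}\quad \mathbb C^{2-\dim\theta}\times\tilde X_\theta\to\mathbb C^{2-\dim\theta}\times X_\theta ,\tag{1}$$
compatibly with the projection to $\tilde X_\theta$. In particular $\tilde Y$ is smooth. So is each $C_e$, since the one-dimensional orbit closures in $X_f$ are affine lines.

Put $Z=\coprod_e Z_e$ and $C=Z\cup P$. Then $Z$ is a smooth affine curve and $C$ is a compact curve. The map $\rho$ is an isomorphism over $Y\setminus C$, and
$$\tilde Z=\coprod_e Z_e\times S_e,\qquad \tilde P=\coprod_f\,(Y\cap O_f)\times S_f .\tag{2}$$

Let $L$ be the set of lattice points interior to edges of $\Delta$. For $b\in L$ on the edge $e$, let $r_b\in H^2(\tilde Y)$ be the class of the divisor $\overline{Z_e\times F_b}$. Define
$$Q_{ab}=\langle r_b,F_a\rangle\qquad(a,b\in L).$$
If $a$ and $b$ lie on different edges, the curve misses the divisor and $Q_{ab}=0$. If they lie on the same edge $e$, then (1) shows that $Q_{ab}$ is the intersection number $F_a\cdot F_b$ in $\tilde X_e$. So $-Q$ is a direct sum of Cartan matrices of type $A$, with determinants $\ell^*(e)+1$. In particular
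$$\det Q\ne0.\tag{3}$$

### Topological tools

All pairs of varieties below are triangulable. If $W$ is compact and $W'\subset W$ is a closed subvariety, then $H_i(W,W')$ is the Borel–Moore homology $H_i^{BM}(W\setminus W')$. Cap products and proper push-forward commute with restriction to open sets. On a smooth variety of dimension $d$, Poincaré duality gives $H_i^{BM}\cong H^{2d-i}$.

Let $(U,B)$ be $(Y,C)$ or $(Y_2,Z)$. The map $\tilde U\to U$ is proper, surjective, and an isomorphism over $U\setminus B$. So $\tilde U/\tilde B\to U/B$ is a homeomorphism, and $H_*(\tilde U,\tilde B)\cong H_*(U,B)$. The sequences of the two pairs therefore combine into a Mayer–Vietoris sequence. Since $H_3(B)=0$, part of it reads
$$H_3(\tilde B)\to H_3(\tilde U)\xrightarrow{\rho_*}H_3(U)\to H_2(\tilde B)\to H_2(\tilde U)\oplus H_2(B).\tag{4}$$

## 3. The fibres over $P$

**Lemma.** *For every two-face $f$, the fibre $S=S_f$ is connected and $H_1(S)=H_3(S)=H^3(S)=0$.*

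*Proof.* Let $\Gamma\subset S$ be the union of the orbits of dimension at most one. It is the dual graph of $\mathcal T|_f$, with the arc across each interior segment $ab$ replaced by a sphere $\Gamma_{ab}$. The complement $S\setminus\Gamma$ consists of one torus $T_a\cong(\mathbb C^*)^2$ for each interior lattice point $a$ of $f$, and $H_1(T_a)=N_f/\mathbb Za$.

*Degrees 0 and 1.* The dual graph is connected, so $S$ is connected. Since $H_1^{BM}(T_a)=H^3(T_a)=0$, the map $H_1(\Gamma)\to H_1(S)$ is onto. The dual graph is planar, so $H_1(\Gamma)$ is generated by the cycles around the interior lattice points. The cycle around $a$ lies in the complete toric surface $\overline{T_a}$, which is simply connected. Thus $H_1(S)=0$.

*Degree 3.* Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z/p$ with $p$ prime. Since $H_3^{BM}(T_a;\Lambda)=H^1(T_a;\Lambda)$, the sequence of the pair $(S,\Gamma)$ gives
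$$0\to H_3(S;\Lambda)\to\bigoplus_a\operatorname{Hom}(N_f/\mathbb Za,\Lambda)\xrightarrow{\ \partial\ }\bigoplus_{ab}\Lambda\cdot[\Gamma_{ab}].$$
Here $\partial$ is the residue map. Up to an overall sign, it evaluates a class on $T_a$ on a small loop around $\Gamma_{ab}$ in $\overline{T_a}$. That loop has class $b\in N_f/\mathbb Za$.

Set $u_a=0$ for lattice points $a\in\partial f$. A class in $H_3(S;\Lambda)$ is then a family of homomorphisms $u_a:N_f\to\Lambda$ such that
$$u_a(a)=0,\qquad u_a(b)+u_b(a)=0\quad\text{for every segment } ab \text{ of }\mathcal T|_f .$$
Suppose $abc$ is a triangle of $\mathcal T|_f$ with $u_a=u_b=0$. Then $u_c$ kills the basis $a,b,c$ of $N_f$, so $u_c=0$. Start with a triangle that has a side on $\partial f$, and move from triangle to triangle across common sides. We find that every $u_a$ vanishes.

So $H_3(S;\Lambda)=0$. By universal coefficients, $H^3(S)\otimes\mathbb Z/p\subset H^3(S;\mathbb Z/p)=0$ for all $p$. Since $H^3(S)$ is finitely generated, it is zero. ∎

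Filtering by orbit dimension is a standard device; see [Fra] and its references. The triangle step is borrowed from the familiar proof that a triangulated polygon is infinitesimally rigid.

## 4. Proof of Theorem 1

Put $K=\bigoplus_eH_1(C_e)\otimes A_e$.

**Step 1: $H_3(\tilde C)\cong K$.** By the Lemma, $H_3(\tilde P)=0$. So restriction to $\tilde Z=\tilde C\setminus\tilde P$ is an injection
$$j:H_3(\tilde C)\hookrightarrow H_3^{BM}(\tilde Z)=\bigoplus_eH_1^{BM}(Z_e)\otimes A_e ,$$
where the equality is the Künneth formula applied to (2). Consider the exact sequence
$$H_1(C)\to H_1^{BM}(Z)\xrightarrow{\ \partial\ }H_0(P).$$
The same sequence for $C_e$ identifies $H_1(C_e)$ with the kernel of $\partial$ on $H_1^{BM}(Z_e)$. So $K$ is a subgroup of the target of $j$. We show that it is the image.

Every class in $H_1(C_e)$ is represented by a cycle $\alpha$ avoiding the finite set $P$, and $j[\alpha\times F_a]=[\alpha]\otimes F_a$. Hence the image contains $K$.

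Conversely, let $x\in H_3(\tilde C)$ and write $j(x)=\sum_{a\in L}\alpha_a\otimes F_a$. Fix $b\in L$. The restriction of $r_b$ to each $Z_e\times S_e$ is pulled back from $S_e$, because $H^2(Z_e)=H^1(S_e)=0$. Therefore
$$\rho_*(r_b\cap x)\in H_1(C)\quad\text{restricts to}\quad\sum_aQ_{ab}\,\alpha_a\in H_1^{BM}(Z).$$
Classes coming from $H_1(C)$ are killed by $\partial$, so
$$\sum_aQ_{ab}\,\partial\alpha_a=0\qquad\text{for every } b\in L .$$
The group $H_0(P)$ is free and $\det Q\neq0$. Hence every $\partial\alpha_a$ is zero, that is, $j(x)\in K$.

**Step 2: the kernel and its intersection form.** Step 1 gives a map $K\cong H_3(\tilde C)\to H_3(\tilde Y)$ sending $[\alpha]\otimes F_a$ to $[\alpha\times F_a]$. By (4) for $(Y,C)$, its image is $\ker\rho_*$.

Product cycles belonging to different edges are disjoint. If $\alpha,\beta$ are transverse 1-cycles in the same $Z_e$, then $\alpha\times F_a$ and $\beta\times F_b$ meet only over the crossing points of $\alpha$ and $\beta$. By (1), each crossing contributes its sign times $Q_{ab}$. Thus
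$$(\alpha\times F_a)\cdot(\beta\times F_b)=(\alpha\cdot\beta)\,Q_{ab}.$$
So the intersection form of $\tilde Y$ pulls back to the stated form on $K$. This form is nondegenerate, by (3) and Poincaré duality on the $C_e$. Since $K$ is free, $K\to H_3(\tilde Y)$ is injective. This proves part 2.

**Step 3: the image.** It suffices to show that $H_3(\tilde Y_2)$ maps onto both $H_3(\tilde Y)$ and $H_3(Y_2)$. Then both images in part 1 equal the image of $H_3(\tilde Y_2)\to H_3(Y)$.

Duality in the closed oriented 6-manifold $\tilde Y$, together with the Lemma, gives
$$H_3(\tilde Y,\tilde Y_2)\cong H^3(\tilde P)=0 .$$
So $H_3(\tilde Y_2)\to H_3(\tilde Y)$ is onto.

Each $Z_e$ is an affine curve, and is connected by Bertini's theorem (or by (5) below). By (2), $H_2(\tilde Z)$ is therefore free on the classes $F_a$, $a\in L$. Pairing with the $r_b$ and using (3) shows that these classes remain independent in $H_2(\tilde Y_2)$. So the last map in (4) for $(Y_2,Z)$ is injective. Hence $H_3(\tilde Y_2)\to H_3(Y_2)$ is onto. ∎

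## 5. Proof of Theorem 2

We use three classical results.

* **Lefschetz theorem** [GM, Part II, §1.2]. Let $W$ be a smooth connected variety, $\varphi:W\to\mathbb P^r$ a morphism with finite fibres, and $H$ a general hyperplane. Then $H_i(\varphi^{-1}H)\to H_i(W)$ is bijective for $i<\dim W-1$.
* **Vietoris–Begle theorem** [Spa, Theorem 6.9.15]. Suppose a continuous surjection of compact Hausdorff spaces has connected fibres with vanishing Čech group $H^1(\,\cdot\,;G)$. Then pull-back is bijective on $H^1(\,\cdot\,;G)$ and injective on $H^2(\,\cdot\,;G)$.
* **Weights** [Del]. Algebraic maps induce morphisms of mixed Hodge structures, and these are strict. The group $H^2$ is pure of weight 2 for a smooth complete variety, and pure of weight 4 for an algebraic torus.

Each $|D_i|$ defines a finite morphism. Applying the Lefschetz theorem on an orbit $O$, one equation at a time, gives
$$H_i(Y\cap O)\xrightarrow{\ \sim\ }H_i(O)\qquad\text{for } i<\dim(Y\cap O).\tag{5}$$
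Choosing the equations one after another is harmless, since the topology of $(O,Y\cap O)$ is constant on a dense Zariski open set of systems. Statement (5) is the same external input that [DM] uses.

**Part 2.** Let $\mathcal D$ be the set of irreducible components of the divisor $\tilde Y\setminus Y_0$. These are the components named in the theorem. The homology sequence of the pair $(\tilde Y,\tilde Y\setminus Y_0)$ and Poincaré duality give an exact sequence
$$H^1(Y_0)\to\mathbb Z^{\mathcal D}\to H^2(\tilde Y)\to H^2(Y_0),$$
whose middle map sends a divisor to its class. By (5), $H^1(Y_0)=H^1(T)=M$ and $H^2(Y_0)=H^2(T)=\bigwedge^2M$.

The last map is zero, because its source has weight 2 and its target is torsion-free of weight 4. The first map sends $m$ to the divisor of the character $\chi^m$. This divisor has multiplicity $\langle m,v\rangle$ along the component belonging to a vertex $v$. The vertices span $N_{\mathbb R}$, so the first map is injective. We obtain
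$$0\to M\to\mathbb Z^{\mathcal D}\to H^2(\tilde Y)\to0.\tag{6}$$
Divisor classes have type $(1,1)$, so part 2 follows.

**Part 1.** By (6) the rank is $\#\mathcal D-n$. Let $a$ be a lattice point in the relative interior of a face $\theta$. Its orbit in $\tilde X$ meets $\tilde Y$ in $(Y\cap O_\theta)\times(\mathbb C^*)^{\dim\theta}$. By (1), the members of $\mathcal D$ are the closures of the connected components of these sets.

If $\dim\theta\le1$ there is one component, by (5). If $\theta=f$ there are $d_f$. If $\dim\theta>2$ there are none. This gives the formula.

For $n=4$, the equation of $Y$ on $O_f\cong\mathbb C^*$ is a general Laurent polynomial with Newton segment $f^\vee$. It has $\ell^*(f^\vee)+1$ roots.

**Part 3.** Each fibre of $\tilde Y\to Y$ is a point, a chain of spheres, or some $S_f$. By the Lemma, all are connected with $H_1=0$. The Vietoris–Begle theorem shows that $\rho^*:H^2(Y)\to H^2(\tilde Y)$ is injective. Part 3 now follows from part 2 and strictness. ∎

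## 6. Complements

**Low degrees.** Take $G=\mathbb Q/\mathbb Z$ in the last argument and dualize. Then $\rho_*$ is bijective on $H_1$ and surjective on $H_2$. This recovers the comparisons in [DM, §§3.5–3.6].

**The Hodge structure on $H^3$** ([DM, Corollaries 1.5 and 1.6]). The isomorphism $K\cong\ker\rho_*$ is built from restriction, push-forward and Künneth maps. It is therefore an isomorphism of Hodge structures, with $A_e=H_2(S_e)$ of type $(-1,-1)$. The intersection form is nondegenerate on $K$, so $H_3(\tilde Y;\mathbb Q)=K_{\mathbb Q}\oplus K_{\mathbb Q}^\perp$. For a resolution of a complete variety, the kernel of $\rho^*$ on $H^3(Y;\mathbb Q)$ is $W_2$ [Del, Proposition 8.2.5]. Dualizing gives
$$H^3(\tilde Y;\mathbb Q)\cong H^3(Y;\mathbb Q)/W_2\ \oplus\ \bigoplus_eH^1(C_e;\mathbb Q)\otimes A_e^*,$$
with $A_e^*$ of type $(1,1)$. The right side does not depend on $\mathcal T$.

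**Arbitrary nef partitions.** Theorem 1 remains true if the $D_i$ are only base point free. In §§2–4, ampleness served only to make the curves $Z_e$ connected. In general, treat each connected component of each $Z_e$ separately. That is, index $F_a$ and $r_a$ by pairs consisting of a component of $Z_e$ and an interior lattice point of $e$. Then $-Q$ has one Cartan block for each component, and the proof is unchanged.
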